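\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Short Proof of Connectedness for the Moduli Space of Artin-Schreier Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\AS_g$ be the moduli space of Artin-Schreier curves of genus $g$ in odd characteristic $p$. Dang proved that $\AS_g$ is connected for all $g$ when $p=3$, for $g\ge 14$ when $p=5$, and for $g$ at least about $p^4/8$ when $p>5$. We give a short proof that treats all odd primes at once. It uses a single deformation, obtained by rescaling a primitive of an exact differential form, and a degree count for a Wronskian. The same proof gives connectedness for every $g>(p-1)(p-2)$. For $p\ge5$ this bound is best possible.
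\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p$. The smooth projective connected curves that are $\mathbb{Z}/p$-covers of $\PP^1_k$ are called Artin-Schreier curves. Their genus has the form $g=d(p-1)/2$. Pries and Zhu \cite{PZ12} divide their moduli space $\AS_g$ into irreducible strata, one for each partition of $d+2$ with no entry congruent to $1$ modulo $p$. The partition records the ramification at the branch points. Branch points can collide without changing the genus, so different strata may lie in one connected component. Dang \cite{Dan20a} used such collisions to show that $\AS_g$ is connected for large $g$. His proof constructs five kinds of deformations by explicit computation and globalizes them by formal patching. It then treats $p=3$, $p=5$ and $p>5$ separately.

We give a simpler proof, which also yields a stronger statement.

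\begin{theorem}\label{main}
If $g>(p-1)(p-2)$, then $\AS_g$ is connected.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{Dan20a}}]\label{dang}
The space $\AS_g$ is connected in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $p=3$ and $g$ is arbitrary;
\item $p=5$ and $g\ge14$;
\item $p>5$ and $g\ge (p^3-2p^2+p-8)(p-1)/8$.
\end{enumerate}
\end{corollary}

\begin{remark}
Using Hurwitz trees, Dang later showed that $\AS_g$ is disconnected if $p\ge5$ and $g$ is a multiple of $(p-1)/2$ with $(p-1)/2<g\le(p-1)(p-2)$ \cite[Theorem 1.3]{Dan20b}. So Theorem \ref{main} is sharp for $p\ge5$, and it settles the cases listed as unknown in \cite[Remark 1.4]{Dan20b}. Our proofs use no result of \cite{Dan20a} or \cite{Dan20b}.
\end{remark}

The argument has three steps. First, entries $e_1,\dots,e_r$ of a partition can be merged, without leaving the connected component, whenever some form $dx/\prod(x-a_i)^{e_i}$ with distinct $a_i$ is exact. Second, such a form exists for every collection of entries that is \emph{minimal} subject to $\sum(e_i-1)\ge p$. When $g>(p-1)(p-2)$, every partition contains such a collection, and merging it produces an entry greater than $p$. Third, an entry greater than $p$ can be enlarged until the partition is $\{d+2\}$ or $\{d,2\}$. The main simplification is the second step. It replaces the pigeonhole estimates of \cite{Dan20a}, the deformation based on the Deuring polynomial, and the special deformations in characteristic $5$.

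\begin{remark}
Several of the ideas come from earlier work. Linking strata by deformations is the method of \cite{PZ12} and \cite{Dan20a}. The first step is the simplest case of Dang's Hurwitz tree criterion \cite[Theorem 1.2]{Dan20b}; we prove it directly. The use of an auxiliary entry $p-1$ in the third step is taken from \cite[Proposition 4.2]{Dan20a}. The second step adapts a method known for logarithmic forms: solve a homogeneous system with fewer equations than unknowns, then show that the poles are distinct. When $\sum(e_i-1)=p$, it amounts to a case of a result of Green and Matignon \cite[Proposition III.4.5.1]{GM99}; see also \cite{Hen00} and \cite{Das26}. The Wronskian count is the one familiar from the Mason-Stothers theorem. The residues of forms $dx/\prod(x-a_i)^{e_i}$ are also the subject of a discussion \cite{MO} acknowledged in \cite{Dan20b}, which we have not been able to consult.
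\end{remark}

Section \ref{moduli} recalls the strata of $\AS_g$. Section \ref{relations} constructs the deformation and lists the exact forms we need (Theorem \ref{exact}). Theorem \ref{main} and Corollary \ref{dang} are deduced in Section \ref{connectedness}. The exact forms are produced in Section \ref{technical}.

\section{The moduli space and its strata}\label{moduli}

All congruences are modulo $p$. Call an integer $e$ \emph{admissible} if $e\ge2$ and $e\not\equiv1$. A \emph{partition} will always mean a finite multiset of admissible integers, and $E\cup F$ denotes the union with multiplicities.

\subsection{Artin-Schreier Equations}\label{AStheory}

Let $K$ be a field containing $k$, and let $f\in K(x)$ be nonconstant. Suppose that the poles of $f$ on $\PP^1_K$ are $K$-rational, with orders $e_1-1,\dots,e_r-1$ prime to $p$. Let $Y$ be the normalization of $\PP^1_K$ in the extension $y^p-y=f$. This $\mathbb{Z}/p$-cover is \'etale away from the poles. It is totally ramified at each pole, so the point above a pole is regular and $K$-rational. Hence $Y$ is smooth and geometrically connected, even if $K$ is imperfect. We say that $Y$ \emph{has partition} $\{e_1,\dots,e_r\}$. By the Riemann-Hurwitz formula \cite[Lemma 2.6]{PZ12}, its genus is
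\begin{equation}\label{genus}
g=d(p-1)/2,\qquad\text{where } d+2=e_1+\dots+e_r.
\end{equation}
If $g$ is not a multiple of $(p-1)/2$, then $\AS_g$ is empty, and as in \cite{Dan20a} we count it as connected. From now on $g=d(p-1)/2$ with $d\ge0$ an integer.

\subsection{Strata and Partitions}

We use $\AS_g$ as defined in \cite[Section 3.1]{PZ12}. In particular, a $\mathbb{Z}/p$-cover of $\PP^1_S$ that is smooth over a $k$-scheme $S$, with geometrically connected fibers of genus $g$, defines a morphism $S\to\AS_g$. For a partition $E$ of $d+2$, let $\Gamma_E\subseteq\AS_g$ be the locus of curves with partition $E$. The only other fact we need about $\AS_g$ is the following.

\begin{proposition}[{\cite[Corollary 3.11]{PZ12}}]\label{strata}
The space $\AS_g$ is the union of the strata $\Gamma_E$, where $E$ runs over the partitions of $d+2$, and each $\Gamma_E$ is irreducible.
\end{proposition}

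The reason for irreducibility is that $\Gamma_E$ is parameterized by the positions of the poles and the partial fraction coefficients of $f$, and these range over an open subset of an affine space.

Let $E$ and $E'$ be partitions of the same integer. Write $E\sim E'$ if, for every partition $F$ (possibly empty), the strata $\Gamma_{E\cup F}$ and $\Gamma_{E'\cup F}$ lie in the same connected component of their moduli space. This is an equivalence relation, and $E\sim E'$ implies $E\cup F\sim E'\cup F$. If all partitions of $d+2$ are equivalent, then $\AS_g$ is connected.

\section{Strata lying in the same connected component}\label{relations}

Call a nonempty partition $\{e_1,\dots,e_r\}$ \emph{exact} if there are distinct $a_1,\dots,a_r\in k$ such that $1/\prod_i(x-a_i)^{e_i}$ is the derivative of an element of $k(x)$.

\subsection{A Deformation Result}

\begin{proposition}\label{merge}
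Let $E=\{e_1,\dots,e_r\}$ be an exact partition of $e$. Then $e$ is admissible and $E\sim\{e\}$.
\end{proposition}

\begin{proof}
With the $a_i$ as in the definition, put
\[
h_i=e_i-1,\qquad n=\sum h_i,\qquad P=\prod(x-a_i)^{h_i},\qquad Q=\prod(x-a_i)^{e_i}.
\]

\emph{Choice of a primitive.} Write $1/Q=v'$. Then $(P^pv)'=P^p/Q$, which is a polynomial because $ph_i\ge e_i$. Take the polynomial part of $P^pv$ and delete its monomials of degree divisible by $p$. This gives a polynomial $H$ with $H'=P^p/Q$, whose degree is prime to $p$ and therefore equals $pn-e+1$. In particular $e$ is admissible.

The function $G=H/P^p$ vanishes at $\infty$ and satisfies $G'=1/Q$. Split its partial fraction expansion as
\[
G=f+u^p,
\]
where $f$ collects the terms whose order is prime to $p$. Both $f$ and $u$ have poles only at the $a_i$. The pole of $f$ at $a_i$ has order exactly $h_i$, since $f'=1/Q$. That of $u$ has order at most $h_i$, since $P^pG$ is a polynomial.

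\emph{The family.} Let $F$ be any partition. Choose $w\in k(x)$ with one pole of order $b-1$ for each entry $b$ of $F$, at distinct points of $k^\times$, and with no other poles. Put $R=k[[t]]$ and
\[
G_t=t^{p(1-e)}\,G(x/t^p)=\frac{t^{p\deg H}\,H(x/t^p)}{\prod(x-t^pa_i)^{ph_i}}.
\]
The numerator and denominator on the right lie in $k[t,x]$. Setting $t=0$ gives $G_0=cx^{1-e}$ with $c\in k^\times$. Let $\mathcal{Y}$ be the normalization of $\PP^1_R$ in the extension
\begin{equation}\label{family}
y^p-y=G_t+w.
\end{equation}

\emph{The generic fiber.} Put $\mu=t^{1-e}$. The substitution $y=z+\mu u(x/t^p)$ turns \eqref{family} into
\[
z^p-z=\mu^pf(x/t^p)+\mu u(x/t^p)+w.
\]
The coefficient of $(x/t^p-a_i)^{-h_i}$ on the right is $\alpha\mu^p+\beta\mu$ with $\alpha\in k^\times$ and $\beta\in k$, so it is nonzero. Thus the pole at $t^pa_i$ has order exactly $h_i$. The remaining poles are those of $w$. By \S\ref{AStheory}, the generic fiber of $\mathcal{Y}$ is smooth and has partition $E\cup F$. Let $g$ be its genus.

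\emph{The special fiber.} The scheme $\mathcal{Y}$ is finite over $\PP^1_R$ and flat over $R$. At the generic point of the line $t=0$, equation \eqref{family} is \'etale and reduces to the irreducible equation
\[
y^p-y=cx^{1-e}+w.
\]
So the special fiber $\mathcal{Y}_0$ is irreducible and generically reduced. As $\mathcal{Y}$ is normal, $\mathcal{Y}_0$ has no embedded points, and hence is integral. Its normalization has partition $\{e\}\cup F$, and so has genus $g$ by \eqref{genus}. By flatness the arithmetic genus of $\mathcal{Y}_0$ is also $g$. Therefore $\mathcal{Y}_0$ is smooth. (This comparison of genera is standard; cf.\ \cite[Lemma IV.2.3]{SOS89}.)

We obtain a morphism $\spec R\to\AS_g$. Its image is connected and meets both $\Gamma_{E\cup F}$ and $\Gamma_{\{e\}\cup F}$, which are connected by Proposition \ref{strata}.
\end{proof}

\subsection{Some Exact Partitions}

\begin{theorem}\label{exact}
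The following partitions are exact:
\begin{enumerate}[label=(\alph*)]
\item $\{m,a\}$, where $m\equiv0$;
\item $\{m,a\}$, where $m\equiv-1$ and $a\not\equiv2$;
\item $\{m,a,b\}$, where $m\equiv-1$ and $a+b\not\equiv2$;
\item $\{e_1,\dots,e_r\}$, where $\sum_{i=1}^r(e_i-1)\ge p$ and $\sum_{i\in I}(e_i-1)<p$ for every proper subset $I$ of $\{1,\dots,r\}$.
\end{enumerate}
\end{theorem}

We prove this in \S\ref{technical}. By Proposition \ref{merge}, each of these partitions is equivalent to the one whose only entry is its sum. We refer to these equivalences as (a)--(d).

\section{Connectedness}\label{connectedness}

\begin{example}
Take $p=5$ and $g=14$, so that $d+2=9$. There are seven partitions. We have $\{5,4\}\sim\{9\}$ by (a), $\{4,3,2\}\sim\{9\}$ by (c), and $\{3,3,3\}\sim\{9\}\sim\{3,2,2,2\}$ by (d). Finally, $\{5,2,2\}\sim\{7,2\}\sim\{4,3,2\}$ by (a) and (b). So $\AS_{14}$ is connected.
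\end{example}

\begin{proposition}\label{large}
All partitions of $d+2$ that have an entry greater than $p$ are equivalent.
\end{proposition}

\begin{proof}
In the equivalence class of such a partition, choose $E$ whose largest entry $e$ is as large as possible. Then $e>p$. We show that either $E=\{d+2\}$, which requires $d+2\not\equiv1$, or $E=\{d,2\}$ and $d+2\equiv1$. Thus $E$ is determined by $d$, which proves the proposition.

Suppose $E\ne\{e\}$, and let $b$ be any one of its other entries. Then $e\not\equiv0$, since otherwise $\{e,b\}\sim\{e+b\}$ by (a), contrary to the choice of $E$. Hence $a=e-p+1$ is admissible. Also $a\not\equiv2$, because $e\not\equiv1$. So $\{e\}\sim\{a,p-1\}$ by (b). Each of the next three situations would likewise produce an entry greater than $e$.
\begin{enumerate}
\item If $a+b\not\equiv2$, then $\{e,b\}\sim\{a,p-1,b\}\sim\{e+b\}$ by (c). Therefore $a+b\equiv2$, that is, $e+b\equiv1$.
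\item If $b\not\equiv2$, then $b-1$ is admissible, and (b) and (a) give
\[
\{e,b\}\sim\{a,p-1,b\}\sim\{a,p-1+b\}\sim\{a,p,b-1\}\sim\{e+1,b-1\}.
\]
Therefore $b\equiv2$, and so $e\equiv-1$.
\item If $b>2$, then $b-2$ is a positive multiple of $p$, and (a) gives
\[
\{e,b\}\sim\{e,b-2,2\}\sim\{e+b-2,2\}.
\]
Therefore $b=2$.
\end{enumerate}
Thus $e\equiv-1$ and all other entries equal $2$. There is only one of them, because $\{e,2,2\}\sim\{e+4\}$ by (c). So $E=\{d,2\}$ and $d+2\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $d+2>2p-2$. Any partition $\{e_1,\dots,e_r\}$ of $d+2$ therefore satisfies
\[
\sum(e_i-1)\ge\frac12\sum e_i>p-1.
\]
Choose a minimal collection of entries for which the sum of the $e_i-1$ is at least $p$. By (d), we may replace these entries by their sum, which is greater than $p$. Proposition \ref{large} now shows that all partitions of $d+2$ are equivalent.
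\end{proof}

\begin{proof}[Proof of Corollary \ref{dang}]
For $p=3$, Theorem \ref{main} covers $g>2$. For $g=0,1,2$ there is a single stratum, with partition $\{2\}$, $\{3\}$, $\{2,2\}$ respectively. For $p=5$, the theorem covers $g>12$. For $p>5$, it applies because $p^3-2p^2+p-8=p(p-1)^2-8>8(p-2)$.
\end{proof}

\section{Proof of the exactness results}\label{technical}

It remains to prove Theorem \ref{exact}.

\subsection{Partitions of Types (a), (b) and (c)}

In case (a), the factor $(x-1)^{-m}$ is a $p$-th power, so
\[
\bigl(x^{1-a}(x-1)^{-m}\bigr)'=\frac{1-a}{x^a(x-1)^m},
\]
and $1-a\ne0$ in $k$.

We treat (b) and (c) together by setting $b=0$ in case (b). Then $2-a-b\neq0$ in $k$. Let $\lambda=(1-a)/(2-a-b)\in k$. Since $a,b\not\equiv1$, we have $\lambda\ne0,1$. The factor $(x-\lambda)^{-m-1}$ is a $p$-th power, so
\[
\left(\frac{x^{1-a}(x-1)^{1-b}}{(x-\lambda)^{m+1}}\right)'
=\frac{(1-a)(x-1)+(1-b)x}{x^a(x-1)^b(x-\lambda)^{m+1}}
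=\frac{2-a-b}{x^a(x-1)^b(x-\lambda)^m}.
\]
This proves (a), (b) and (c).

\subsection{Partitions of Type (d)}

If $r=1$, then $x^{-e_1}$ is a derivative because $e_1\not\equiv1$. Assume $r\ge2$, and put $h_i=e_i-1$ and $n=\sum h_i$. By hypothesis $h_1<p$ and $r-1\le n-h_1<p$. Hence $r\le p$ and $p\le n<2p$.

Set $a_r=0$ and consider
\[
P=\prod_{i=1}^r(x-a_i)^{h_i}.
\]
The coefficients of $x^j$ in $P$, for $p-r+2\le j\le p-1$, are $r-2$ homogeneous polynomials, of positive degrees $n-j$, in the $r-1$ unknowns $a_1,\dots,a_{r-1}$. As $k$ is algebraically closed, they have a common zero other than the origin. Fix one. Then
\[
P=x^pA+B,\qquad \deg A=n-p<p,\qquad \deg B\le p-r+1<p,
\]
for some $A,B\in k[x]$. The $a_i$ are not all equal, so the multiplicity of each root of $P$ is a proper subsum of the $h_i$. It is therefore less than $p$.

Since $x^p$ has derivative zero, the Wronskian
\[
W=AP'-A'P=AB'-A'B
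\]
has degree at most $(n-p)+(p-r+1)-1=n-r$.

Suppose $W=0$. Then $B/A$ lies in $k(x^p)$ and has degree less than $p$ as a rational function, so it is a constant $\gamma^p$. This gives $P=(x+\gamma)^pA$, which has a root of multiplicity at least $p$, a contradiction. Hence $W\ne0$.

A root of $P$ of multiplicity $\ell$ is a root of $W$ of multiplicity at least $\ell-1$. If $P$ has $s$ distinct roots, it follows that
\[
n-s\le\deg W\le n-r.
\]
Since $s\le r$, equality holds throughout. So the $a_i$ are distinct, and $W=c\prod(x-a_i)^{h_i-1}$ with $c\in k^\times$. Therefore
\[
\left(\frac{A}{P}\right)'=-\frac{W}{P^2}=\frac{-c}{\prod(x-a_i)^{e_i}}.
\]
This proves (d), and with it Theorem \ref{exact}. \qed

\end{document}
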